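# Sharp local boundedness and Harnack inequalities for passive scalars with divergence-free drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu-\Delta u+b\cdot\nabla u=0$ with $\operatorname{div}b=0$. We determine all spaces $L^q_tL^p_x$ and $L^p_xL^q_t$, $1\le p,q\le\infty$, in which a bound on $b$ implies local boundedness and the Harnack inequality. This removes the hypotheses $p\le q$ and $b\in L^2_tH^{-1}_x$ from the theorems of Albritton and Dong and answers their endpoint question. In all borderline spaces but two, we show that a bound on $|b|\log^\alpha(e+|b|)$ suffices exactly when $\alpha>1-1/q$. We also find the optimal upper bound for the fundamental solution.

## 1. Introduction

### 1.1. Setting

Let $n\ge2$ and $Q=\Omega\times I$, where $\Omega\subset\mathbb R^n$ is a bounded domain and $I$ is a bounded open interval. A *drift* is a smooth divergence-free vector field $b(x,t)$, and
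$$L=\partial_t-\Delta+b\cdot\nabla .$$
Solutions, subsolutions ($Lu\le0$) and supersolutions are classical. As in [AD], all estimates are a priori estimates, and the issue is their uniformity in $b$.

Write $Q_r(x,t)=B_r(x)\times(t-r^2,t)$. We consider three properties of a family $\mathcal B$ of drifts on $Q$. In each, the constants must be independent of $b\in\mathcal B$ and of $u$.

**(LB)** For every $r>0$ there is $C_r$ such that $u(x,t)\le C_r\iint_{Q_r(x,t)}u$ whenever $\overline{Q_r(x,t)}\subset Q$ and $u\ge0$ is a subsolution near $\overline{Q_r(x,t)}$.

**(H)** For all $\Omega'\Subset\Omega$ and intervals $I_1,I_2\Subset I$ with $\sup I_1<\inf I_2$, solutions $u\ge0$ in $Q$ satisfy
$$\sup_{\Omega'\times I_1}u\le C\inf_{\Omega'\times I_2}u .$$

**(WH)** For the same sets, supersolutions $u\ge0$ in $Q$ satisfy
$$\sup_{s\in I_1}\int_{\Omega'}u(y,s)\,dy\le C\inf_{\Omega'\times I_2}u .$$

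Applied to $(u^2+\varepsilon^2)^{1/2}$, (LB) gives the interior $L^1\to L^\infty$ estimate of [AD] for solutions of either sign.

Throughout, $X$ is one of the following spaces, with $p,q\in[1,\infty]$. In $L^p_xL^q_t$ the time norm is taken first. A prime on an exponent denotes its Hölder conjugate.

| $X$ | $\zeta$ | $\kappa$ |
|---|---|---|
| $L^q_tL^p_x$ | $\frac2q+\frac np$ | $1$ |
| $L^p_xL^q_t$ | $\frac3q+\frac{n-1}p$ | $1+\frac1p-\frac1q$ |

We put
$$\sigma=\zeta-\frac2q,\qquad \theta=1-\frac\zeta2,\qquad [b]_{X,\alpha}=\big\||b|\log^\alpha(e+|b|)\big\|_X .$$
We call $X$ *exceptional* if $n=2$ and $X=L^\infty_tL^1_x$, or if $n=3$ and $X=L^1_xL^\infty_t$. Both of these spaces have $\zeta=2$.

### 1.2. Previous results

To my knowledge, the best previous results are the following.

* **Local boundedness** holds for $\zeta<2$ in $L^q_tL^p_x$ (Nazarov and Ural'tseva [NU]). It holds for $\zeta<2$ in $L^p_xL^q_t$ *provided $p\le q$* (X. Zhang [ZX], also [AD]); this builds on elliptic work of Kontovourkis [Ko] and of Bella and Schäffner [BS]. For $p>q$ these results apply to $L^p_xL^q_t$ only through its inclusion in $L^q(Q)$, which requires $q>(n+2)/2$.
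* **The Harnack inequality** holds in the same ranges *provided also that $b\in L^2_tH^{-1}_x$* ([AD, Theorems 1.1 and 1.2], following Ignatova, Kukavica and Ryzhik [IKR]). This is a real restriction, for instance whenever $q<2$.
* **Counterexamples** in [AD] cover $\zeta\ge2$ for $L^q_tL^p_x$, except $L^1_tL^\infty_x$, where local boundedness holds but is not uniform in the norm. For $L^p_xL^q_t$ they cover $\zeta>2$, $p\le q$, and two points of the line $\zeta=2$. The segment between those points is left open in [AD, Remark 4.4].
* **On the borderline**, Q. S. Zhang [ZQ] proved local boundedness when $|b|\log^2(1+|b|)$ is form bounded. This covers $X=L^\infty_tL^{n/2}_x$, $n\ge3$, with $\alpha=2$.
* **Fundamental solutions** were bounded above by Qian and Xi [QX] for $L^q_tL^p_x$, and in [AD] for $L^p_xL^q_t$ with $p\le q$. The lower bounds in [QX] for $1<\zeta<2$ require $p,q\ge2$.

### 1.3. New results

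**Theorem 1.** *Let $\alpha\ge0$ and $K>0$, and let $\mathcal B$ be the family of all drifts on $Q$ with $[b]_{X(Q),\alpha}\le K$.*

*(a) Suppose that $\zeta<2$, or that $\zeta=2$, $\alpha>1-1/q$ and $X$ is not exceptional. Then (LB), (H) and (WH) hold.*

*(b) Suppose that $\zeta>2$, or that $\zeta=2$ and $\alpha\le1-1/q$. Then (LB) and (H) both fail.*

For $\alpha=0$ the classification is complete: **a bound on $\|b\|_X$ implies local boundedness, or the Harnack inequality, if and only if $\zeta<2$.** For example, $L^\infty_xL^q_t$ with $q>3/2$ suffices in every dimension. The only cases that Theorem 1 does not decide are the two exceptional spaces with $\alpha>1$.

The Harnack inequality follows from a general principle with no size assumption on the drift. Let $b^*(x,t)=-b(x,-t)$, a drift on $\Omega\times(-I)$, and let $\mathcal B^*=\{b^*:b\in\mathcal B\}$.

**Theorem 2.** *Let $\mathcal B$ be any family of drifts on $Q$. If $\mathcal B$ and $\mathcal B^*$ satisfy (LB), then $\mathcal B$ satisfies (WH) and (H).*

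The next result answers the question in [AD, Remark 4.4].

**Theorem 3.** *There are a drift $b$ on $B_1\times(0,1)$ and a solution $0\le u\in L^\infty_tL^1_x$ such that $[b]_{X,1-1/q}<\infty$ for every $X$ with $\zeta=2$ and $q>1$, while $\sup_{B_{1/2}\times(0,T)}u\to\infty$ as $T\uparrow1$.*

Finally, let $\Gamma_b$ denote the fundamental solution of $L$.

**Theorem 4.** *Let $\zeta<2$ and $\sigma>0$. For $K,T>0$ and $D=|x-y|$ put*
$$\Psi(D,T)=\min\Big\{\frac{D^2}{T},\ \Big(\frac{D^\kappa}{KT^\theta}\Big)^{2/\sigma}\Big\}.$$
*There are $c,C>0$, depending only on $n,p,q$, such that*
$$cT^{-n/2}e^{-C\Psi(D,T)}\le\sup_b\Gamma_b(x,T;y,0)\le CT^{-n/2}e^{-c\Psi(D,T)} .$$
*The supremum is over drifts on $\mathbb R^n\times[0,T]$ with bounded support and $\|b\|_X\le K$.*

For $L^q_tL^p_x$ with $n\ge3$ and $\zeta\ge1$, the upper bound is due to [QX], and our contribution is its optimality. For $L^p_xL^q_t$, the bound in [AD] has the power $2/\zeta$ in place of $2/\sigma$, and a larger prefactor. It also has $1$ in place of $\kappa$. The exponent $\kappa$ is forced by scaling: for $q=\infty$ and $1<\zeta<2$, our lower bound shows that the formula in the arXiv version of [AD] needs this correction when $D$ is small.

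The main new tool is Lemma 5. It bounds $u^2$ in $L^1_xL^3_t$ in terms of the flux and the energy of a subsolution $u$. No such bound follows from the energy alone.

## 2. Preliminaries

Let $U$ be a smooth bounded domain on whose closure $b$ is smooth, and let $G_U(x,t;y,s)$ be the Dirichlet Green function of $L$. We use the following classical facts.

The kernel $G_U$ is nonnegative, increases with $U$, and satisfies the Chapman–Kolmogorov identity. Since $\operatorname{div}b=0$, we have $G_U(x,t;y,s)=G^*_U(y,-s;x,-t)$, where $G_U^*$ is the Green function for $b^*$. Hence the integrals of $G_U$ in $x$ and in $y$ are both at most $1$. The drift does not appear in the energy identity, so Nash's estimate [Na] holds with a constant independent of $b$:
$$G_U(x,t;y,s)\le C_n(t-s)^{-n/2},\qquad \|G_U(x,t;\cdot,s)\|_{L^2}\le C_n(t-s)^{-n/4}. \tag{2.1}$$
The same facts hold for $\Gamma_b=G_{\mathbb R^n}$.

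Define the exit probability
$$h_U(x,t;s)=1-\int_UG_U(x,t;y,s)\,dy\quad(t>s),\qquad h_U(x,t;s)=0\quad(t\le s).$$
It is a smooth solution in $(x,t)$ for $x\in U$, with values in $[0,1]$. The energy identity for $1-h_U$ gives $\iint|\nabla h_U|^2\le|U|/2$. By the maximum principle, a subsolution $u\ge0$ on $\overline U\times[s,t]$ satisfies
$$u(x,t)\le\int_UG_U(x,t;y,s)u(y,s)\,dy+h_U(x,t;s)\sup_{U\times[s,t]}u. \tag{2.2}$$

We also use the **iteration lemma** [Gi, Lemma 6.1]. Let $\varphi\ge0$ be bounded on $[s_0,s_1]$, let $0\le\vartheta<1$, and suppose that
$$\varphi(s)\le\vartheta\varphi(s')+A(s'-s)^{-m}\qquad(s_0\le s<s'\le s_1).$$
Then $\varphi(s_0)\le C(\vartheta,m)A(s_1-s_0)^{-m}$.

## 3. Local boundedness implies the Harnack inequality

Following Nash [Na] and Fabes and Stroock [FS], we bound the Green function from below by estimating its logarithm. We test the equation for the logarithm against an adjoint solution instead of a fixed cutoff. No drift term then appears.

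**Proof of Theorem 2.** Choose smooth connected domains with $\Omega'\subset U_0\Subset U_1\Subset U_2\Subset\Omega$, and a compact interval $J\subset I$ containing $I_1$ and $I_2$. Write $G_i=G_{U_i}$. Fix $r>0$ with $r<\operatorname{dist}(U_{i-1},\partial U_i)$ for $i=1,2$ and $r^2<\operatorname{dist}(J,\partial I)$. All constants below are uniform over $\mathcal B$.

*Step 1: little mass is lost in a short time.* Apply (LB) for $b^*$ to its exit probability from $U_i$. For $s<t$ in $J$ and $y\in U_{i-1}$, this gives
$$1-\int_{U_i}G_i(x,t;y,s)\,dx\le C_r|B_r|(t-s).$$
So there is $\tau_0>0$ such that
$$\int_{U_i}G_i(x,t;y,s)\,dx\ge\frac12\qquad(y\in U_{i-1},\ \ s,t\in J,\ \ 0<t-s\le\tau_0,\ \ i=1,2). \tag{3.1}$$

*Step 2: a lower bound for $G_2$.* Fix $\tau_1\in(0,\tau_0]$. Let $\tau\in[\tau_1,\tau_0]$, $s,s+\tau\in J$ and $y\in U_0$. Put $u=G_2(\cdot,\cdot;y,s)$ and $J'=[s+\tau/2,s+\tau]$.

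By (2.1), $u\le M:=C_n(\tau_1/2)^{-n/2}$ for $t\ge s+\tau/2$. Since $G_2\ge G_1$, (3.1) gives $\int_{U_1}u(x,t)\,dx\ge1/2$ for $t\in J'$. With $a=1/(4|U_1|)$, it follows that
$$|\{x\in U_1:u(x,t)\ge a\}|\ge\frac1{4M}\qquad(t\in J'). \tag{3.2}$$
In particular $a\le M$.

For $\varepsilon>0$ let
$$z=\log(1+u/\varepsilon),\qquad\Lambda=\log(1+M/\varepsilon),\qquad v=\Lambda-z .$$
On $U_2\times J'$ we have $0\le z\le\Lambda$ and $Lz=|\nabla z|^2$, and $z$ vanishes on the lateral boundary. Duhamel's formula gives
$$\Lambda\ge z(x,s+\tau)\ge\int_{J'}\int_{U_2}G_2(x,s+\tau;x',t')\,|\nabla z(x',t')|^2\,dx'dt'.$$
Integrating over $x\in U_2$ and using (3.1), we obtain
$$\int_{J'}\int_{U_1}|\nabla v|^2\le2|U_2|\Lambda .$$

On the set in (3.2), $v\le\log(M/a)$. Poincaré's inequality for $(v-\log(M/a))_+$, applied at each time, therefore yields
$$\|v\|_{L^1(U_1\times J')}\le C(1+\sqrt\Lambda).$$
The function $v$ is a nonnegative subsolution for $t\ge s+\tau/2$. By (LB) with radius $\min\{r,\sqrt{\tau_1}/2\}$,
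$$v(x,s+\tau)\le C(1+\sqrt\Lambda)\qquad(x\in U_0),$$
where $C$ is independent of $\varepsilon$. Fix $\varepsilon$ so small that the right side is at most $\Lambda-1$. Then $z(x,s+\tau)\ge1$, and hence
$$G_2(x,s+\tau;y,s)\ge\varepsilon\qquad(x,y\in U_0,\ \ \tau_1\le\tau\le\tau_0).$$

*Step 3: conclusion.* Take $k=\lceil|J|/\tau_0\rceil$ and $\tau_1=\operatorname{dist}(I_1,I_2)/k$. For $s\in I_1$ and $t\in I_2$, divide $[s,t]$ into $k$ equal parts. Chapman–Kolmogorov gives $G_2(x,t;y,s)\ge c:=\varepsilon^k|U_0|^{k-1}$ for $x,y\in U_0$. Every supersolution $u\ge0$ thus satisfies
$$u(x,t)\ge\int_{U_2}G_2(x,t;y,s)u(y,s)\,dy\ge c\int_{\Omega'}u(y,s)\,dy\qquad(x\in\Omega').$$
This is (WH). To obtain (H), apply (LB) at the points of $\Omega'\times I_1$, and then (WH) with slightly larger $\Omega'$ and $I_1$. ∎

**Remark.** After rescaling, [AD, Proposition 3.1] states that subsolutions $u\ge0$ satisfy $u(x,t)\le C(r,\tau)\|u\|_{L^1(B_r(x)\times(t-\tau,t))}$ if $\int_{t-\tau}^t\|b\|_{L^\infty_x}\le r/8$. So Theorem 2 also gives (H) in $L^1_tL^\infty_x$, uniformly over any family for which the functions $t\mapsto\|b(t)\|_{L^\infty}$ are equi-integrable.

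## 4. An inequality for subsolutions

**Lemma 5.** *Let $U\subset U'$ be bounded open sets with $B_\delta(x)\subset U'$ for all $x\in U$. Let $u\ge0$ be a subsolution on $\overline{U'}\times[0,T]$ with $u(\cdot,0)=0$. Then*
$$\int_U\Big(\int_0^Tu^6\,dt\Big)^{1/3}dx\le C_n\Big(\int_0^T\!\!\int_{U'}|b|u^2+u|\nabla u|\Big)^{2/3}\Big(\int_0^T\!\!\int_{U'}|\nabla u|^2+\delta^{-2}u^2\Big)^{1/3}.$$

**Proof.** We combine Maz'ya's truncation method with a covering argument. For $k\in\{2^j:j\in\mathbb Z\}$ put $v_k=(u-k)_+$ and
$$\tau_k(x)=|\{t:u(x,t)>4k\}|,\qquad f_k(x)=k\int_0^T\big(|b|v_k+|\nabla v_k|\big)\,dt,$$
$$g_k(x)=\int_0^T|\nabla u|^2\mathbf 1_{\{2k<u<4k\}}\,dt+\delta^{-2}k^2\tau_k(x).$$

The function $v_k$ vanishes at $t=0$ and satisfies $\partial_tv_k\le\operatorname{div}(\nabla v_k-bv_k)$ weakly. Let $x\in U$ and $r\le\delta$. Test with a cutoff that equals $1$ on $B_{r/2}(x)$, vanishes outside $B_r(x)$, and has gradient at most $2/r$. Since $v_k>k$ where $u>2k$, we get, for **every** $t\in[0,T]$,
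$$\frac{|\{u(\cdot,t)>2k\}\cap B_{r/2}(x)|}{|B_{r/2}|}\le P(x,r):=\frac{2^{n+1}}{k^2r|B_r|}\int_{B_r(x)}f_k. \tag{4.1}$$

Suppose $\tau_k(x)>0$. By (4.1) and the continuity of $u$, $P(x,r)\ge1$ for small $r$. As $P$ is continuous in $r$, we may choose $r=r_x\le\delta$ so that either $P(x,r)=1/2$, or $r=\delta$ and $P(x,r)>1/2$. Let $B=B_r(x)$. In both cases
$$k^2r|B|\le C\int_Bf_k,\qquad k^2\int_B\tau_k\le Cr^2\int_Bg_k. \tag{4.2}$$
The first inequality follows from $P\ge1/2$. The second is immediate if $r=\delta$. If $P(x,r)=1/2$, then by (4.1) the function $\min\{(u-2k)_+,2k\}$ vanishes on at least half of $B_{r/2}(x)$ at every time. It equals $2k$ where $u>4k$. Poincaré's inequality in $B$, integrated in time, gives the second inequality.

By Hölder's inequality and (4.2),
$$k^2\int_B\tau_k^{1/3}\le(k^2|B|)^{2/3}\Big(k^2\int_B\tau_k\Big)^{1/3}\le C\Big(\int_Bf_k\Big)^{2/3}\Big(\int_Bg_k\Big)^{1/3}.$$
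The radius has cancelled. By Besicovitch's theorem, countably many of these balls cover $\{x\in U:\tau_k(x)>0\}$ with overlap at most $C_n$. Summing over them with Hölder's inequality,
$$k^2\int_U\tau_k^{1/3}\le C\Big(\int_{U'}f_k\Big)^{2/3}\Big(\int_{U'}g_k\Big)^{1/3}. \tag{4.3}$$

Finally, $u^2\le64\sum_kk^2\mathbf 1_{\{u>4k\}}$, so $\|u^2(x,\cdot)\|_{L^3_t}\le64\sum_kk^2\tau_k(x)^{1/3}$. Summing geometric series also gives
$$\sum_kf_k\le2\int_0^T\big(|b|u^2+u|\nabla u|\big)dt,\qquad\sum_kg_k\le\int_0^T\big(|\nabla u|^2+\delta^{-2}u^2\big)dt .$$
Sum (4.3) over $k$ and apply Hölder's inequality once more. ∎

## 5. Decay of energy across shells

**Proposition 6.** *Let $\zeta\le2$, with $X$ not exceptional. There are $c_0,C>0$, depending only on $n,p,q$, with the following property. Let $0<D\le R/2$ and $T,N>0$, and let $b$ be a drift on $\overline{B_R}\times[0,T]$. Put $\beta=(|b|-T^{-1/2})_+$ and $k=\|\beta\|_{X(B_R\times(0,T))}$, and suppose that*
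$$NT\le c_0D^2,\qquad kT^\theta N^{\sigma/2}\le c_0D^\kappa. \tag{5.1}$$
*Then every solution $u\ge0$ in $B_R\times[0,T]$ with $u(\cdot,0)=0$ satisfies*
$$\sup_t\|u(t)\|_{L^2(B_{R-D})}\le Ce^{-N/200}\mathcal N,\qquad\text{where }\ \mathcal N^2=\sup_t\int_{B_R}u^2+\int_0^T\!\!\int_{B_R}|\nabla u|^2 .$$

**Proof.** We may assume that $N\ge200$ is an integer and that $c_0\le1/800$. Put
$$d=\frac D{2N},\qquad\mu_0=\frac N{200T}.$$
Then $\mu_0\ge\max\{d^{-2},T^{-1}\}$. If $X=L^q_tL^p_x$, $q<\infty$ and $k>0$, let
$$\mu(t)=\mu_0\big(1+Tk^{-q}\|\beta(t)\|_{L^p(B_R)}^q\big).$$
Otherwise let $\mu\equiv\mu_0$. In all cases $\int_0^T\mu\le N/100$.

Set $w=u\exp(-\int_0^t\mu)$ and $\mathsf e=|\nabla w|^2+\mu w^2$. Then $Lw=-\mu w$, and
$$T^{-1/2}w^2\le d\,\mathsf e,\qquad2w|\nabla w|\le d\,\mathsf e,\qquad |\nabla w|^2+d^{-2}w^2\le\mathsf e. \tag{5.2}$$
For $S\subset B_R$ write
$$E(S)=\sup_t\int_Sw^2,\qquad W(S)=\int_0^T\!\!\int_S\mathsf e .$$

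Divide $\{R-D<|x|<R-D/2\}$ into $N$ shells $S=\{\rho<|x|<\rho+d\}$. Each has $\rho\ge d$. Call $S$ *good* if there is a measurable $A\subset(\rho,\rho+d)$ with $|A|\ge d/3$ and
$$\int_0^T\!\!\int_{\{|x|\in A\}}\beta w^2\le\frac d{12}\,\mathcal E,\qquad\text{where }\ \mathcal E=E(S)+W(S). \tag{5.3}$$

*Step 1: it suffices that at least half of the shells are good.* As in [AD], we use Widman's hole-filling argument. For a good shell let $\phi(x)=|A\cap(|x|,\infty)|/|A|$. Testing the equation with $2w\phi$ gives
$$\int w(t)^2\phi+2\int_0^t\!\!\int\mathsf e\,\phi=\int_0^t\!\!\int(w^2b-2w\nabla w)\cdot\nabla\phi .$$
We have $|\nabla\phi|\le3d^{-1}\mathbf 1_{\{|x|\in A\}}$ and $|b|\le\beta+T^{-1/2}$. By (5.2) and (5.3), the right side is at most $7W(S)+\frac14E(S)$. Hence
$$E(B_\rho)+W(B_\rho)\le14\big(W(B_{\rho+d})-W(B_\rho)\big)+\tfrac12E(B_{\rho+d}).$$
So the nondecreasing function $Z(\rho)=E(B_\rho)+15W(B_\rho)$ satisfies $Z(\rho)\le\frac{14}{15}Z(\rho+d)$ across each good shell.

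Since $\int_0^T\mu\exp(-2\int_0^t\mu)\,dt\le1/2$, we have $Z(R-D/2)\le C\mathcal N^2$. If at least $N/2$ shells are good, then
$$\sup_t\int_{B_{R-D}}u^2\le Ce^{N/50}\Big(\frac{14}{15}\Big)^{N/2}\mathcal N^2\le Ce^{-N/100}\mathcal N^2,$$
which is the claim.

It remains to find good shells. We may assume $k>0$ and $\mathcal E>0$. Write $S_a=\{\rho+ad<|x|<\rho+(1-a)d\}$.

*Step 2: $X=L^q_tL^p_x$.* Let $\psi$ be a cutoff supported in $S$, equal to $1$ on $S_{1/3}$, with $|\nabla\psi|\le C/d$. Here $\sigma/2=n/(2p)\le1$ and $(n,p)\ne(2,1)$. The Gagliardo–Nirenberg inequality therefore gives, at each time,
$$\int_{S_{1/3}}\beta w^2\le\|\beta(t)\|_p\|\psi w\|_{2p'}^2\le C\|\beta(t)\|_p\Big(\int_Sw^2\Big)^{1-\sigma/2}\Big(\int_S\mathsf e\Big)^{\sigma/2}\le C\|\beta(t)\|_p\,\mu^{\sigma/2-1}\int_S\mathsf e .$$
Since $1-\sigma/2=\theta+1/q$, the definition of $\mu$ gives $\mu^{1-\sigma/2}\ge\mu_0^{1-\sigma/2}T^{1/q}\|\beta(t)\|_p/k$. By (5.1),
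$$\|\beta(t)\|_p\,\mu^{\sigma/2-1}\le CkT^\theta N^{\sigma/2-1}\le Cc_0d .$$
So every shell is good if $c_0$ is small.

*Step 3: choice of shells for $X=L^p_xL^q_t$.* Let $k_S=\|\beta\|_{X(S\times(0,T))}$. At least half of the shells satisfy $k_S\le(2/N)^{1/p}k$. Since $\kappa-1/p-\theta=\sigma/2$, these shells satisfy
$$\eta:=k_Sd^{-\kappa}\mu_0^{-\theta}\le CkT^\theta N^{\sigma/2}D^{-\kappa}\le Cc_0 .$$
We may assume $\eta\le1$. For such a shell we will find $A$ with $|A|\ge d/3$ and
$$\int_0^T\!\!\int_{\{|x|\in A\}}\beta w^2\le C\eta\,d\,\mathcal E. \tag{5.4}$$
For small $c_0$ this gives (5.3) and completes the proof.

*Step 4: proof of (5.4) for $p\le q$.* We select spheres, as in [Ko, BS, ZX, AD]. Put
$$F(r,t)=\|\beta(t)\|_{L^p(\partial B_r)},\qquad m(r,t)=\int_{\partial B_r}w^2,\qquad g(r,t)=\int_{\partial B_r}\mathsf e .$$
By Chebyshev's inequality there is $A\subset(\rho,\rho+d)$ with $|A|\ge d/2$ such that $\|\beta\|_{L^p(\partial B_r;L^q_t)}\le(2/d)^{1/p}k_S$ for $r\in A$. Since $p\le q$, Minkowski's inequality gives the same bound for $\|F(r,\cdot)\|_{L^q_t}$. Thus
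$$\|F\|_{L^q(A\times(0,T))}\le2k_Sd^{1-\kappa}.$$

Let $\gamma=(n-1)/(2p)\le1$. Since $(n,p)\ne(3,1)$ and $r\ge d$, the Gagliardo–Nirenberg inequality on $\partial B_r$ gives
$$\int_{\partial B_r}\beta w^2\le CFg^\gamma m^{1-\gamma}=CFg^\gamma(m^3)^{1/(2q)}m^\theta. \tag{5.5}$$
Next, $|\partial_rm|\le\frac{n-1}rm+2\int_{\partial B_r}w|\nabla w|$. Consequently
$$\sup_{\rho<r<\rho+d}m(r,t)\le\frac nd\int_Sw^2+2\int_Sw|\nabla w|\le C\Big(\int_Sw^2\Big)^{1/2}\Big(\int_S\mathsf e\Big)^{1/2}.$$
Integrating over $(\rho,\rho+d)\times(0,T)$, we obtain
$$\iint m^3\le CE(S)^2W(S)\le C\mathcal E^3,\qquad\iint g\le\mathcal E,\qquad\iint m\le\mathcal E/\mu_0 .$$
Since $\frac1q+\gamma+\frac1{2q}+\theta=1$, Hölder's inequality bounds the integral of (5.5) over $A\times(0,T)$ by $Ck_Sd^{1-\kappa}\mu_0^{-\theta}\mathcal E$. This is (5.4).

*Step 5: proof of (5.4) for $p>q$.* Now $1/3\le\kappa<1$. Put
$$\chi=\frac{n+2}n,\qquad s_1=\frac32\Big(\frac1q-\frac1p\Big),\qquad s_2=\frac{n+2}{2p}.$$
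Then
$$s_1+s_2+\theta=1,\qquad\frac1{p'}=s_1+\frac{s_2}\chi+\theta,\qquad\frac1{q'}=\frac{s_1}3+\frac{s_2}\chi+\theta,\qquad\frac{2s_1}3=1-\kappa .$$
For $1/6\le a\le1/3$, Hölder's inequality on $S_a\times(0,T)$ gives
$$\int_0^T\!\!\int_{S_a}\beta w^2\le k_S\,\|w^2\|_{L^1_xL^3_t}^{s_1}\,\|w^2\|_{L^\chi}^{s_2}\,\|w^2\|_{L^1}^{\theta}. \tag{5.6}$$
Here $\|w^2\|_{L^1}\le\mathcal E/\mu_0$. Also $\|w^2\|_{L^\chi}\le C\mathcal E$, by the parabolic Sobolev inequality applied to $w$ times a cutoff in $S$ that equals $1$ on $S_{1/6}$.

Write the left side of (5.6) as $d\,\mathcal E\,Y(a)$, and let $1/6\le a'<a\le1/3$. Apply Lemma 5 to the subsolution $w$ with $U=S_a$, $U'=S_{a'}$ and $\delta=(a-a')d$. Using (5.2), we get
$$\|w^2\|_{L^1_xL^3_t(S_a\times(0,T))}\le C\big[d\,\mathcal E\,(2+Y(a'))\big]^{2/3}\big[(a-a')^{-2}\mathcal E\big]^{1/3}.$$
Insert this in (5.6). By Young's inequality and $\eta\le1$,
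$$Y(a)\le\frac{C\eta}{a-a'}\big(2+Y(a')\big)^{1-\kappa}\le\frac12Y(a')+C\eta\,(a-a')^{-1/\kappa}.$$
The function $Y$ is bounded because $b$ is smooth. The iteration lemma, applied to $s\mapsto Y(-s)$, yields $Y(1/3)\le C\eta$. This is (5.4) with $A=(\rho+d/3,\rho+2d/3)$. ∎

## 6. Pointwise estimates

We pass from $L^2$ decay to pointwise decay by a variant of Grigor'yan's iteration [Gr]. Fix $(x_0,t_0)$, centre all balls at $x_0$, and put
$$H(R,T)=h_{B_R}(x_0,t_0;t_0-T),\qquad\Theta(R,T)=\|\Gamma_b(x_0,t_0;\cdot,t_0-T)\|_{L^2(\mathbb R^n\setminus B_R)}.$$
The first quantity involves $b$ only on $\overline{B_R}\times[t_0-T,t_0]$. We use the second only for drifts on $\mathbb R^n$ with bounded support. Define also
$$\omega(\tau)=\tau^\theta\big\|(|b|-\tau^{-1/2})_+\big\|_{X(B_R\times(t_0-\tau,t_0))},\qquad D_j=\frac R{2(j+1)(j+2)} .$$

**Lemma 7.** *Let $X$ be as in Proposition 6. Let $T=T_0>T_1>\cdots\to0$ and $N_j>0$ satisfy*
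$$N_jT_j\le c_0D_j^2,\qquad\omega(T_j)N_j^{\sigma/2}\le c_0D_j^\kappa\qquad(j\ge0). \tag{6.1}$$
*Then $R^{-n/2}H(R,T)$ and $\Theta(R,T)$ are each at most $C\sum_{j\ge0}T_{j+1}^{-n/4}e^{-N_j/200}$.*

**Proof.** Let $R_0=R$ and $R_{j+1}=R_j-D_j$. Then $R_j\downarrow R/2$ and $D_j\le R_j/2$. Put $\varepsilon_j=T_{j+1}^{-n/4}e^{-N_j/200}$.

Apply Proposition 6 in $B_{R_j}\times[t_0-T_j,t_0]$ to $u=h_{B_{R_j}}(\cdot,\cdot;t_0-T_j)$, for which $\mathcal N\le CR^{n/2}$. Then apply (2.2) to $u$ in $B_{R_{j+1}}\times[t_0-T_{j+1},t_0]$, and use Cauchy–Schwarz and (2.1). This gives
$$H(R_j,T_j)\le H(R_{j+1},T_{j+1})+CR^{n/2}\varepsilon_j .$$

Next let $0\le f\in C_c^\infty(\mathbb R^n\setminus\overline{B_{R_j}})$ with $\|f\|_2=1$. Let $u$ solve the Cauchy problem with data $f$ at time $t_0-T_j$. Then $\|u(t)\|_2\le1$, and Proposition 6 applies with $\mathcal N\le2$. Split the integral
$$u(x_0,t_0)=\int\Gamma_b(x_0,t_0;y,t_0-T_{j+1})\,u(y,t_0-T_{j+1})\,dy$$
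into its parts outside and inside $B_{R_{j+1}}$. Taking the supremum over $f$, we obtain
$$\Theta(R_j,T_j)\le\Theta(R_{j+1},T_{j+1})+C\varepsilon_j .$$

For a fixed bounded drift, $H(R_j,T_j)$ and $\Theta(R_j,T_j)$ tend to $0$, because $R_j\ge R/2$ and $T_j\to0$. Summing over $j$ proves the lemma. ∎

**Proof of Theorem 1(a).** Constants may now depend also on $\alpha$ and $K$. There is $\nu>0$ such that, for cylinders contained in $Q$,
$$\omega(\tau)\le C\big(\log(1/\tau)\big)^{-\sigma/2-\nu}\qquad(0<\tau\le1/e). \tag{6.2}$$
If $\zeta<2$, this follows from $\omega(\tau)\le K\tau^\theta$. If $\zeta=2$, then $\sigma/2=1-1/q<\alpha$, and (6.2) holds because $\log(e+|b|)\ge\frac12\log(1/\tau)$ wherever $|b|>\tau^{-1/2}$.

*Step 1: exit probabilities.* Let $m=\max\{2,\kappa/\nu\}$. We claim that for a large constant $A\ge1$, and whenever $\overline{Q_R(x_0,t_0)}\subset Q$,
$$H(R,T)\le T\qquad\text{if }R\le1\text{ and }\log(1/T)\ge AR^{-m}. \tag{6.3}$$
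Such $T$ satisfy $T\le R^2$. Take
$$T_j=T^{2^j},\qquad\ell_j=\log(1/T_j)\ge2^jAR^{-m},\qquad N_j=100(n+4)\ell_j .$$
Then $N_jT_j\le C/\ell_j$, and (6.2) gives $\omega(T_j)N_j^{\sigma/2}\le C\ell_j^{-\nu}$. The numbers $\ell_j$ grow geometrically, while $D_j/R$ decays polynomially. Hence (6.1) holds for all $j$ once $A$ is large. Lemma 7 gives $H(R,T)\le C\sum_jT_j^2\le CT^2$, which is at most $T$ for large $A$.

*Step 2: local boundedness.* It suffices to treat $r\le1$. Let $\overline{Q_r(z_0)}\subset Q$, and let $u\ge0$ be a subsolution with $\iint_{Q_r(z_0)}u\le1$. Put
$$\varphi(\rho)=\log\Big(1+\max_{\overline{Q_\rho(z_0)}}u\Big).$$
Given $r/2\le\rho<\rho'\le r$, set
$$R=\rho'-\rho,\qquad T=\exp\Big(-AR^{-m}-\frac{\varphi(\rho')}{n+2}\Big).$$
If $(x,t)\in\overline{Q_\rho(z_0)}$, then $\overline{Q_R(x,t)}\subset\overline{Q_{\rho'}(z_0)}$. Use (2.2) with $U=B_R(x)$ and average over $s\in(t-T,t-T/2)$. By (2.1) and (6.3),
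$$u(x,t)\le CT^{-(n+2)/2}+Te^{\varphi(\rho')}.$$
By the choice of $T$, this implies
$$\varphi(\rho)\le\frac{n+1}{n+2}\,\varphi(\rho')+C(\rho'-\rho)^{-m}.$$
The iteration lemma gives $u(z_0)\le\exp(Cr^{-m})$. By homogeneity, (LB) holds.

The hypothesis on $b$ is invariant under $b\mapsto b^*$. So $\mathcal B^*$ also satisfies (LB), and Theorem 2 gives (WH) and (H). ∎

**Proof of the upper bound in Theorem 4.** Take $T_j=2^{-j}T$. Since $\omega(\tau)\le K\tau^\theta$, (6.1) holds whenever $N_j\le c\Psi(D_j,T_j)$. Since $\theta>0$, we have $\Psi(D_j,T_j)\ge c(j+1)\Psi(R,T)$. We may therefore apply Lemma 7 with $N_j=c(j+1)\Psi(R,T)$. When $\Psi(R,T)$ exceeds a large constant, summing the series gives
$$\Theta(R,T)\le CT^{-n/4}e^{-c\Psi(R,T)}. \tag{6.4}$$
Otherwise (6.4) follows from (2.1).

Now write
$$\Gamma_b(x,T;y,0)=\int\Gamma_b(x,T;z,T/2)\,\Gamma_b(z,T/2;y,0)\,dz .$$
Every $z$ satisfies $|z-x|\ge D/2$ or $|z-y|\ge D/2$. On the first set use Cauchy–Schwarz, with (6.4) for the first factor and (2.1) for the second. On the second set exchange the roles of the factors, using $b^*$. Since $\Psi(D/2,T/2)\ge c\Psi(D,T)$, the bound follows. ∎

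## 7. Examples

As in [AD], we carry a point mass inside a small moving ball. Fix $\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$, and put
$$V=\big(\partial_2(x_2\psi),\,-\partial_1(x_2\psi),\,0,\dots,0\big).$$
This field is divergence free, is supported in $B_2$, and equals $e_1$ on $\overline{B_1}$.

**Proof of the lower bound in Theorem 4.** We may take $y=0$ and $x=De_1$. Let $\Lambda=(D^\kappa/(KT^\theta))^{2/\sigma}$. If $D^2/T\le\max\{1,\Lambda\}$, take $b=0$.

Otherwise $\Psi(D,T)=\Lambda$ and $T<D^2$. For a small $\varepsilon\in(0,1)$ put
$$v=\frac DT,\qquad R^2=\frac{\varepsilon T}{1+\Lambda},\qquad b(z,t)=v\,V\Big(\frac{z-vte_1}R\Big).$$
At each time the support of $b$ has volume at most $CR^n$. Each point lies in the support for a time at most $4R/v$, and the total volume swept is at most $CDR^{n-1}$. For both types of space it follows that
$$\|b\|_X\le CD^\kappa T^{-1/q'}R^\sigma=CD^\kappa T^{-\theta}(R^2/T)^{\sigma/2}\le C\varepsilon^{\sigma/2}K\le K .$$

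The function $\Gamma_b(z+vte_1,t;0,0)$ solves the heat equation for $z\in B_R$, with initial datum $\delta_0$. So it dominates the Dirichlet heat kernel of $B_R$. Keeping the first term of that kernel's eigenfunction expansion at $z=0$, we get
$$\Gamma_b(De_1,T;0,0)\ge cR^{-n}e^{-CT/R^2}\ge cT^{-n/2}e^{-C\Lambda}.\qquad∎$$

On the borderline, we choose the radius of the ball according to the law of the iterated logarithm. Put
$$R_j=(8n\,2^{-j}\log j)^{1/2}.$$

**Lemma 8.** *Let $0<a\le2$. For every large integer $J$ there is a drift $b_J\in C_c^\infty(\mathbb R^n\times(0,2^{-J}))$ with $\|b_J\|_{L^1_tL^\infty_x}\le C_na$ such that*
$$\int_{B_{R_J}(ae_1)}\Gamma_{b_J}(x,2^{-J};0,0)\,dx\ge\frac12 \tag{7.1}$$
*and, for every $X$ with $\zeta=2$,*
$$[b_J]_{X,1/q'}\le C(n,p,q)\,(\log\log J)^{-1/q'}. \tag{7.2}$$

**Proof.** The series $\sum1/(j\log j\log\log j)$ diverges. So for large $J$ there are $J'>J$ and $\lambda\in[1/2,1]$ such that the numbers
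$$a_j=\frac\lambda{j\log j\log\log j}\qquad(J\le j\le J')$$
sum to $a$. Fix $0\le\eta\in C_c^\infty(1/2,1)$ with $\int\eta=1$, and let $P_j=(2^{-j-1},2^{-j})$. For $t\in P_j$, $J\le j\le J'$, define
$$v(t)=a_j2^j\eta(2^jt),\qquad b_J(x,t)=v(t)\,V\Big(\frac{x-\xi(t)e_1}{R_j}\Big),\qquad\text{where }\ \xi(t)=\int_0^tv .$$
At all other times set $v=0$ and $b_J=0$. Then $\int_{P_j}v=a_j$ and $\xi(2^{-J})=a$. In particular $\|b_J\|_{L^1_tL^\infty_x}\le C_na$.

*Proof of (7.1).* Because $\operatorname{div}b_J=0$, the function $\Gamma_{b_J}(\cdot,t;0,0)$ is the density of the solution of
$$dY_t=b_J(Y_t,t)\,dt+\sqrt2\,d\mathsf B_t,\qquad Y_0=0,$$
where $\mathsf B$ is a standard Brownian motion. The Gaussian maximal inequality, applied to each coordinate, gives
$$\mathbb P\Big(\sup_{t\le2^{-j}}\sqrt2\,|\mathsf B_t|\ge R_j\Big)\le2nj^{-2}.$$
For large $J$, with probability at least $1/2$ none of these events occurs for $j\ge J$. In that case the path $\xi(t)e_1+\sqrt2\,\mathsf B_t$ solves the integral equation for $Y$ on $[0,2^{-J}]$. By uniqueness it equals $Y_t$, and (7.1) follows.

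*Proof of (7.2).* Let $g=|b_J|\log^{1/q'}(e+|b_J|)$ and $\varepsilon=(\log\log J)^{-1/q'}$. On $P_j$ we have $\log(e+|b_J|)\le Cj$ and $jvR_j^2\le C/\log\log J$. Since $\sigma=2/q'$ when $\zeta=2$,
$$g(x,t)\le C\varepsilon\,v(t)^{1/q}R_j^{-\sigma}\,\mathbf 1_{\{|x-\xi(t)e_1|<2R_j\}}\qquad(t\in P_j). \tag{7.3}$$

If $X=L^q_tL^p_x$, then $\sigma=n/p$. So $\|g(t)\|_p\le C\varepsilon v(t)^{1/q}$, and $\|g\|_X\le C\varepsilon a^{1/q}$.

If $X=L^p_xL^q_t$, then $\sigma=1/q+(n-1)/p$. Let $\mathcal T_j$ be the $2R_j$-neighbourhood of the segment $\xi(P_j)e_1$. The substitution $s=\xi(t)$ shows that $\int_{P_j}v\,\mathbf 1_{\{|x_1-\xi(t)|<2R_j\}}\,dt\le4R_j$. Thus (7.3) gives
$$\|g(x,\cdot)\|_{L^q(P_j)}\le C\varepsilon R_j^{-(n-1)/p}\,\mathbf 1_{\mathcal T_j}(x).$$
The segments are consecutive and have lengths $a_j$. For large $J$, $R_j$ is decreasing and $a_j>4R_{j-1}$. Hence $|\mathcal T_j|\le Ca_jR_j^{n-1}$, and each point lies in at most two of the sets $\mathcal T_j$. It follows that $\|g\|_X\le C\varepsilon(\sum a_j)^{1/p}\le C\varepsilon$, including when $p=\infty$. ∎

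**Proof of Theorem 1(b).** We first check that all translates of $b_J$, restricted to $Q$, belong to $\mathcal B$ when $a$ is small and $J$ is large.

* If $\zeta=2$ and $q=1$, then $X=L^1_tL^\infty_x$ and $\alpha=0$. It suffices that $C_na\le K$.
* If $\zeta=2$ and $q>1$, use (7.2).
* If $\zeta>2$, let $\lambda=\zeta/2$, and let $\widetilde X$ be the space of the same type with exponents $(\lambda p,\lambda q)$. It lies on the borderline, and $\|b_J\|_{\widetilde X}\to0$ by (7.2). Since $Q$ is bounded and $y\log^\alpha(e+y)\le C(y+y^\lambda)$, we have $[b]_{X(Q),\alpha}\le C(\|b\|_{\widetilde X}+\|b\|_{\widetilde X}^\lambda)$, which suffices.

Choose $x_*\in\Omega$ with $y_*=x_*-ae_1\notin\overline\Omega$, and choose $s\in I$. Translate $b_J$ by $(y_*,s)$. Let $u_J$ be its fundamental solution with pole $(y_*,s)$, extended by zero for $t\le s$. Then $u_J\ge0$ is a smooth solution in $Q$, and $\int u_J(x,t)\,dx\le1$ for all $t$.

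This mass bound controls the right sides of (LB) and (H) uniformly in $J$. But by (7.1) there are points $x_J\to x_*$ with $u_J(x_J,s+2^{-J})\ge cR_J^{-n}\to\infty$. So both properties fail. ∎

**Proof of Theorem 3.** Take $a=2$ and $s_i=1-2^{-i}$ for $i\ge1$. Choose large integers $J_i$ with $\log\log J_i\ge2^i$. Put
$$b(x,t)=\sum_ib_{J_i}(x+2e_1,t-s_i),\qquad u(x,t)=\sum_i2^{-i}\,\Gamma_b(x,t;-2e_1,s_i),$$
where each kernel is extended by zero for $t\le s_i$. On $\{t\le T\}$, $T<1$, both sums are finite. The poles lie outside $\overline{B_1}$. Hence $u\ge0$ is a smooth solution in $B_1\times(0,1)$, and $\int u(x,t)\,dx\le1$.

The summands of $b$ have disjoint time supports. So for $\zeta=2$ and $q>1$, (7.2) gives
$$[b]_{X,1/q'}\le C\sum_i2^{-i/q'}<\infty .$$
Only the $i$th summand is active on $[s_i,s_i+2^{-J_i}]$. By (7.1),
$$\sup_{B_{1/2}}u(\cdot,s_i+2^{-J_i})\ge c\,2^{-i}R_{J_i}^{-n}\to\infty.\qquad∎$$
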